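# One linear program decides the Identity Problem for complex Heisenberg matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof that one can decide in polynomial time whether a finite set $S$ of Heisenberg matrices over $\mathbb Q(\mathrm i)$ generates the identity as a semigroup. The dimension is part of the input. For an explicit integer $K$ of polynomial bit length, the answer is yes exactly when $0$ lies in the convex hull of the logarithms of the matrices $a$ and $a^Kb^K$, where $a,b\in S$. One implication is proved by writing down a palindrome, and the other by one substitution in a linear equation. The same argument solves the Group Problem and produces an explicit product equal to the identity.

## 1. The theorem and its earlier proofs

The Heisenberg group $\mathrm H(n,\mathbb Q(\mathrm i))$ consists of the matrices

$$
(u,v,c):=\begin{pmatrix}1&u^T&c\\0&I_{n-2}&v\\0&0&1\end{pmatrix},
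\qquad u,v\in\mathbb Q(\mathrm i)^{n-2},\quad c\in\mathbb Q(\mathrm i).
$$

They multiply by the rule

$$
(u,v,c)(u',v',c')=(u+u',\;v+v',\;c+c'+u^Tv').
$$

Write $\langle S\rangle$ for the semigroup of nonempty products of elements of $S$. The following is the main theorem of Bell, Niskanen, Potapov and Semukhin [1].

**Theorem 1.** *Given a finite set $S\subseteq \mathrm H(n,\mathbb Q(\mathrm i))$, one can decide in polynomial time whether $I\in\langle S\rangle$.*

The matrices are written out with their entries in binary, and neither $n$ nor $|S|$ is fixed.

Ko, Niskanen and Potapov [7] solved the problem over $\mathbb Q$. Over $\mathbb Q(\mathrm i)$, three approaches are known.

* **Angles of commutators.** The proof in [1] removes redundant generators and computes the corner entry of shuffled products. It then distinguishes cases according to the angles of the commutators, the position of certain invariants relative to a line, and whether the usable generators commute.

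* **Logarithms and word combinatorics.** Dong [4] had already obtained polynomial time for all rational unitriangular groups of nilpotency class at most ten. His simpler argument for class two [5] constructs words with prescribed letter counts and prescribed signed counts of two-letter subwords, subject to size and parity conditions. Both algorithms repeatedly solve linear programs and delete generators until the remaining set stabilises.

* **Saturation.** Shafrir [9], and independently Bodart, Ciobanu and Metcalfe [2], treated all finitely generated nilpotent groups. They prove by induction that a submonoid mapping onto a finite-index subgroup of the abelianisation is itself a finite-index subgroup. Shafrir's algorithm repeatedly computes a presentation of the current subgroup, solves a linear program and deletes generators. When it stops, Farkas' lemma supplies the hypothesis of the saturation theorem.

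The shortest earlier route to Theorem 1 that we know combines Shafrir's saturation argument with Dong's deletion algorithm. It needs a structure theorem saying when a set generates a group, followed by an iterative search for a subset to which that theorem applies. The proof below needs neither.

## 2. What is new

For $g=(u,v,c)$ and $g'=(u',v',c')$, put

$$
L(g)=(u,\;v,\;2c-u^Tv),\qquad [g,g']=(0,\;0,\;u^Tv'-u'^Tv).
$$

Separating real and imaginary parts, we regard these as vectors in $\mathbb Q^d$, where $d=4n-6$. The vector $L(g)$ is the matrix logarithm of $g$ with its corner entry doubled, but we use only the displayed definition. Clearly $L(g)=0$ if and only if $g=I$.

We may assume $t=|S|\ge1$. Let $q$ be the least common denominator of the coordinates of all $L(a)$ and $[a,b]$ with $a,b\in S$. Let $B$ be the least positive integer bounding the absolute values of the coordinates of all $qL(a)$ and $q[a,b]$. Set

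$$
K=3t\,(dB)^d .
$$

Let $W$ be the list of the $t+t^2$ products $a$ and $a^Kb^K$, for $a,b\in S$. We call its members *blocks*.

**Theorem 2.** *We have $I\in\langle S\rangle$ if and only if there are rational numbers $\lambda_w$ such that*

$$
\sum_{w\in W}\lambda_wL(w)=0,\qquad \sum_{w\in W}\lambda_w=1,\qquad \lambda_w\ge0. \tag{P}
$$

To our knowledge, this criterion and the resulting proof of Theorem 1 are new. The only outside result we need is that linear programming is in polynomial time: one can find a rational solution of a finite system of rational linear equations and weak inequalities, or report that none exists, in polynomial time (Khachiyan [6]; see [8, Chapter 13]).

**Credit for the ingredients.** Formula (1) below is the class-two Baker–Campbell–Hausdorff formula, used for such problems in [3, 4, 5]. That commutators grow quadratically under powering is exploited in [7] and in all three approaches above. Lemma 3 is a textbook estimate.

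Palindromes and two-letter blocks both occur in Dong's construction [5]. There, a letter-by-letter palindrome is a starting word, which is then corrected by swapping letters. Here only the order of the blocks is reversed, each block is left intact, and the palindrome is already the required product.

## 3. The proof

### Three identities

The last component of $L(gg')$ is

$$
2(c+c'+u^Tv')-(u+u')^T(v+v')=(2c-u^Tv)+(2c'-u'^Tv')+(u^Tv'-u'^Tv).
$$

Hence $L(gg')=L(g)+L(g')+[g,g']$. Since the components $u$ and $v$ add under multiplication, we also have $[gg',h]=[g,h]+[g',h]$. Induction on $m$ gives

$$
L(g_1\cdots g_m)=\sum_{j}L(g_j)+\sum_{j<k}[g_j,g_k]. \tag{1}
$$

Since $[g,g]=0$ and $[g,h]=-[h,g]$, formula (1) gives $L(ghg)=2L(g)+L(h)$. Applying this from the middle outwards, starting with $h=I$, we obtain

$$
L(g_1\cdots g_m\,g_m\cdots g_1)=2\sum_jL(g_j). \tag{2}
$$

Formula (1) also gives $L(a^Kb^K)=KL(a)+KL(b)+K^2[a,b]$, that is,

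$$
[a,b]=\frac{L(a^Kb^K)}{K^2}-\frac{L(a)+L(b)}{K}. \tag{3}
$$

### Small solutions

**Lemma 3.** *Let $A$ be an integer matrix with $d$ rows and entries of absolute value at most $B$. Let $r\in\mathbb Z^d$ have entries of absolute value at most $tB$. If $Az=r$ has a solution $z\ge0$, then it has a rational solution $z\ge 0$ with $\sum_jz_j\le t(dB)^d$.*

*Proof.* Take a solution $z\ge0$ whose support is minimal under inclusion. The columns of $A$ in this support are linearly independent: otherwise we could move $z$ along a linear dependence until one more coordinate vanished. So there are $s\le d$ such columns.

Choose $s$ rows on which these columns form a nonsingular matrix. By Cramer's rule, each nonzero $z_j$ is a quotient of integer determinants whose numerator has absolute value at most $s!\,tB^s$. Therefore $\sum_j z_j\le d\cdot d!\,tB^d\le t(dB)^d$. ∎

### Proof of Theorem 2

*Suppose that (P) has a rational solution.* Clear denominators to get nonnegative integers $e_w$, not all zero, with $\sum_w e_wL(w)=0$. Let $g_1,\dots,g_m$ list each block $w$ exactly $e_w$ times. By (2),

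$$
L(g_1\cdots g_m\,g_m\cdots g_1)=0 .
$$

So this nonempty product of blocks equals $I$, and $I\in\langle S\rangle$.

*Conversely, suppose that $I$ is a nonempty product of elements of $S$.* Let $T\subseteq S$ be the set of generators occurring in it. Applying (1) to this product and collecting terms shows that the system

$$
\sum_{a\in T}(1+x_a)L(a)+\sum_{a,b\in T}y_{ab}\,[a,b]=0,\qquad x_a\ge0,\quad y_{ab}\ge0 \tag{4}
$$

has a solution. After multiplication by $q$, this is a system as in Lemma 3, with $z=(x,y)$ and $r=-q\sum_{a\in T}L(a)$. So it has a rational solution with $\sum_{a,b}y_{ab}\le K/3$. For this solution, substitute (3) into (4):

$$
\sum_{a\in T}\Bigl(1+x_a-\frac1K\sum_{b\in T}(y_{ab}+y_{ba})\Bigr)L(a)\;+\sum_{a,b\in T}\frac{y_{ab}}{K^2}\,L(a^Kb^K)=0. \tag{5}
$$

Every coefficient in the first sum is at least $1-\frac23>0$, and every coefficient in the second is nonnegative. Since $T$ is nonempty, the coefficients have a positive total. Dividing by it, and giving weight $0$ to the other blocks, yields a solution of (P). ∎

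### Proof of Theorem 1

The $t+t^2$ vectors $L(a)$ and $[a,b]$ are computable in polynomial time. The integer $q$ is at most the product of their denominators, so $q$ and $B$ have polynomial bit length. So does $K$, which has $O(\log t+d\log(dB))$ bits.

Compute each $L(a^Kb^K)$ as $KL(a)+KL(b)+K^2[a,b]$. This writes down (P), with $d+1$ equations and $t+t^2$ nonnegative variables, in polynomial time. Test its feasibility by linear programming and apply Theorem 2. ∎

## 4. Consequences and remarks

The proof of Theorem 1 is complete. The same argument gives the result of [1] on the Group Problem.

**Corollary 4.** *The semigroup $\langle S\rangle$ is a group if and only if the system*

$$
\sum_{w\in W}\lambda_wL(w)=0,\qquad \lambda_w\ge0\ \ (w\in W),\qquad\lambda_a\ge1\ \ (a\in S)
$$

*has a rational solution. This can be decided in polynomial time.*

*Proof.* Suppose $\langle S\rangle$ is a group. Multiplying the product of all generators by its inverse expresses $I$ as a product in which every generator occurs. So (5) holds with $T=S$, and multiplying it by $3$ gives a solution.

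Conversely, a solution gives, by (2), a product equal to $I$ in which every generator occurs. For $a\in S$, write this product as $gah=I$, where $g$ and $h$ are possibly empty products of generators. Then $a^{-1}=hg\in\langle S\rangle\cup\{I\}=\langle S\rangle$. So $\langle S\rangle$ is a group. ∎

**Corollary 5.** *If $I\in\langle S\rangle$, one can compute in polynomial time blocks $w_1,\dots,w_s$, with $1\le s\le4n-5$, and positive integers $e_1,\dots,e_s$, written in binary, such that*

$$
w_1^{e_1}\cdots w_s^{e_s}\;w_s^{e_s}\cdots w_1^{e_1}=I .
$$

*Proof.* Go through the variables of (P), adding the constraint $\lambda_w=0$ whenever this preserves feasibility. A solution of the final system has minimal support. As in Lemma 3, the corresponding columns are linearly independent, so there are at most $d+1=4n-5$ of them. Clear denominators and apply (2). ∎

**Example: $K$ must be large.** In $\mathrm H(3,\mathbb Z)$ take

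$$
a=(1,0,0),\qquad b=(0,1,0),\qquad h=(-1,-1,N),
$$

where $N\ge1$, and put $M=2N-1$. Then $L(h)=(-1,-1,M)$ and $L(b^Ma^M)=(M,M,-M^2)=-M\,L(h)$. So (2) gives

$$
h^M(b^Ma^M)^2h^M=I .
$$

On the other hand, the linear form $(p_1,p_2,p_3)\mapsto M(p_1+p_2)+3p_3$ takes the value $M$ on each of $L(a)$, $L(b)$ and $L(h)$. It is at least $2kM-3k^2$ on $L(g^kg'^k)$ for any two generators $g,g'$. Hence (P) becomes infeasible if $K$ is replaced by a positive integer $k<2M/3$. The exponent in Theorem 2 must therefore be allowed to grow exponentially with the input length.

**Scope.** The proof uses only formula (1), antisymmetry of the bracket, the equivalence $L(g)=0\Leftrightarrow g=I$, and polynomial-time computability of $L$ and the bracket. By the Baker–Campbell–Hausdorff formula (see [5]), these hold in every group of rational unitriangular matrices of nilpotency class at most two, with

$$
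L(g)=\log g,\qquad [g,h]=\tfrac12(\log g\,\log h-\log h\,\log g).
$$

Theorems 1 and 2 and Corollary 4 therefore hold for these groups with the same proofs, where $d$ is now the number of entries above the diagonal. This covers Heisenberg groups over number fields and their direct products. Identity (2) is special to class two, so our argument does not replace [2, 4, 9] in higher class.
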